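# The stratification of central Yang–Mills connections on a surface: minimality and topological invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(\xi)$ be the moduli space of central Yang–Mills connections on a principal bundle $\xi$ over a closed surface, with a compact and possibly disconnected structure group $G$. Huebschmann proved that orbit types yield a Whitney stratification of $N(\xi)$. We show that this is the coarsest Whitney stratification and that, in genus at least three, it depends only on the topological space $N(\xi)$. More is true: the homeomorphism type of $N(\xi)$ near a point determines the stabilizer of that point as a Lie group, modulo the centre of $G$. In genus one and two the same holds modulo an explicit larger normal subgroup. This yields the coarsest topological stratification of $N(\xi)$ for every structure group and every genus.

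## Introduction

Let $\Sigma$ be a closed oriented Riemannian surface of genus $\ell$. Let $G$ be a compact Lie group with centre $Z$ and with an invariant inner product on its Lie algebra $\mathfrak g$. Let $\xi\colon P\to\Sigma$ be a principal $G$-bundle with $P$ connected. We suppose that the moduli space $N(\xi)$ of central Yang–Mills connections [1, 8] is non-empty, and we write $Z_A$ for the stabilizer of a connection $A$, viewed as a subgroup of $G$. Huebschmann [9] proved that the connected components of the orbit types form a Whitney stratification of $N(\xi)$, with symplectic strata of finite volume.

That theorem does not say whether all these strata are needed, nor whether the groups $Z_A$ leave a trace in the space $N(\xi)$. Sometimes they leave none. For $G=\mathrm{SU}(2)$ and $\ell=2$ there are three orbit types, while $N(\xi)$ is homeomorphic to $\mathbb{CP}^3$ by Narasimhan–Ramanan [14]. It turns out that strata of codimension two account for all such phenomena.

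Let $I_A\subseteq Z_A$ be the normal subgroup generated by the stabilizers of those connections near $A$ which lie on strata of real codimension at most two. We call
$$E_A=Z_A/I_A$$
the *essential stabilizer* of $A$. For $\ell\ge3$ it is simply $Z_A/Z$.

**Theorem.** *(1) The homeomorphism type of $N(\xi)$ near $[A]$ determines the Lie group $E_A$ up to isomorphism.*

*(2) The connected components of the subsets on which $E_A$ has a fixed isomorphism type form the coarsest topological stratification of $N(\xi)$. It equals the orbit type stratification if and only if the latter has no stratum of codimension two. This is always so for $\ell\ge3$.*

*(3) For every $G$ and every $\ell$, the orbit type stratification is the coarsest Whitney stratification of $N(\xi)$.*

The precise statements are (1.4) and its Addendum. The group $I_A$ is computed in (2.1). The symplectic volumes play no part in what follows.

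Earlier results of this kind concern either the algebraic structure or the top stratum. For connected $G$ and $\ell\ge 3$, Biswas–Hoffmann [3] identified the top stratum with the smooth locus of the projective moduli variety. Kuttler–Reichstein [10] and Schwarz [20, 21] proved that algebraic or holomorphic automorphisms of many linear quotients permute the strata. In particular this holds for orthogonal modules without strata of complex codimension one [21, Prop. 2.2]. On the topological side, Guérin–Lawton–Ramras [5] studied character varieties of free groups in connected groups, whose local models have the same form as ours. They showed that all singular points are topologically singular, apart from exceptions in low rank. We treat arbitrary homeomorphisms, all strata and all compact groups, and we recover the group itself.

For a finite group without reflections, the group is the local fundamental group of the smooth part of the quotient, as in Prill [16]. For a group of positive dimension, $\pi_1$ and $\pi_2$ of the top stratum only see $\pi_0$ and $\pi_1$ of the group, cf. [5, 7]. Our method is to use this information along the locus where the identity component of the stabilizer is a maximal torus. There it yields the normalizer of that torus, and the boundary of the locus yields the roots. The idea of rebuilding a group from such a normalizer goes back to Curtis–Wiederhold–Williams [4]; see also Hämmerli [6]. Statement (3) is the analogue of a result of Bierstone [2] on orbit spaces.

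## 1. The stratification

For $\ell=0$ the space $N(\xi)$ is a point, so we assume $\ell\ge1$. For a compact Lie group $K$ we write $K^0$ for the identity component, $\mathfrak k$ for the Lie algebra and $K_{\mathbb C}$ for the complexification. Recall that $K$ is never isomorphic to a proper closed subgroup of itself.

Let $W$ be a real orthogonal $K$-module and put $V=W\otimes\mathbb C$. The momentum mapping is $\mu(a+ib)(u)=\langle ua,b\rangle$, where $a,b\in W$ and $u\in\mathfrak k$. Put
$$M=\mu^{-1}(0),\qquad X=X(K,W)=M/K .$$
Note that $W\subseteq M$ and that $X$ is an open cone on a compact space. By an *isotropy group* we always mean the stabilizer $K_v$ of a point $v\in M$. We use the following known facts.

**(1.1)** (Kempf–Ness, Neeman; see [15, 19].) Let $p\colon V\to V/\!/K_{\mathbb C}$ be the affine quotient. The closed $K_{\mathbb C}$-orbits are those which meet $M$, and $(K_{\mathbb C})_v=(K_v)_{\mathbb C}$ for $v\in M$. The map $p$ induces a homeomorphism $X\cong V/\!/K_{\mathbb C}$, by which we identify the two spaces. There is a $K$-equivariant strong deformation retraction of $V$ onto $M$ which preserves the fibres of $p$. We write $\rho\colon V\to M$ for the resulting retraction.

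**(1.2)** (Luna [13], Sjamaar–Lerman [22].) There are finitely many orbit types in $X$. They are smooth locally closed subvarieties, and their components form a stratification. For $v\in M$ and $H=K_v$, the germ of $X$ at $p(v)$ is isomorphic to the germ at the origin of $(V/\mathfrak k_{\mathbb C}v)/\!/H_{\mathbb C}$, compatibly with isotropy groups.

If $W=\mathfrak k\oplus W_1$, then $V/\mathfrak k_{\mathbb C}v$ is the complexification of the $H$-module $\mathfrak h\oplus W_1$. We then call $(H,\mathfrak h\oplus W_1)$ the *slice* at $v$. If $W'$ is the orthogonal complement of the fixed vectors in the slice, the stratum through $p(v)$ has complex codimension
$$c=\dim\mathbb R[W']^H .$$

By [8, (2.32)] and the proof of [9, (1.2)], a neighbourhood of $[A]$ in $N(\xi)$ is homeomorphic to a neighbourhood of the origin in the reduced space of the unitary $Z_A$-module $\mathrm H^1_A(\Sigma,\mathrm{ad}(\xi))$. A small vector $v$ in the zero locus corresponds to a connection $B$ with $Z_B=(Z_A)_v$. We call such connections *adjacent* to $A$. The module itself is given by a standard computation.

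**Lemma 1.3.** *Let $K=Z_A$ and $W_A=\mathfrak k\oplus\mathfrak g^{\ell-1}$. Then $\mathrm H^1_A(\Sigma,\mathrm{ad}(\xi))\cong W_A\otimes\mathbb C$ as unitary $K$-modules. Thus the local model at $[A]$ is $X(K,W_A)$.*

*Proof.* Hodge theory identifies the module, up to complex conjugation, with the first cohomology of the holomorphic bundle $\mathrm{ad}(\xi)\otimes\mathbb C$. Let $U$ be an irreducible complex $K$-module. The bundle $\mathrm{Hom}_K(U,\mathrm{ad}(\xi)\otimes\mathbb C)$ is flat and unitary, and its rank $m$ is the multiplicity of $U$ in $\mathfrak g_{\mathbb C}$. Its holomorphic sections are parallel, so $h^0$ is the multiplicity of $U$ in $\mathfrak k_{\mathbb C}$. By Riemann–Roch, $h^1=h^0+(\ell-1)m$. ∎

We define $I_A$ to be the closed subgroup of $Z_A$ generated by those isotropy groups of $X(Z_A,W_A)$ which belong to strata with $c\le1$. It is normal. The *essential strata* of $N(\xi)$ are the connected components of the subsets on which $E_A=Z_A/I_A$ has a fixed isomorphism type.

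**Theorem 1.4.** *(1) Let $\xi'$ be a second bundle, possibly with another base and another structure group. If the germs $(N(\xi),[A])$ and $(N(\xi'),[A'])$ are homeomorphic, then $E_A\cong E_{A'}$.*

*(2) The essential strata form a stratification of $N(\xi)$. They are exactly the connected components of the sets of points having a fixed local homeomorphism type. Hence homeomorphisms permute them, and they are refined by every stratification with connected strata which is topologically locally trivial.*

*(3) The essential strata coincide with the orbit type strata if and only if no orbit type stratum has real codimension two. This holds whenever $\ell\ge3$, and then $E_A=Z_A/Z$.*

As in [9], Whitney's conditions refer to the embeddings of the local models by real invariant polynomials.

**Addendum.** *Every locally finite partition of $N(\xi)$ into connected $C^1$ submanifolds which satisfies Whitney's condition* (b) *refines the orbit type stratification.*

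Call a pair $(K,W)$ *admissible* if

* (a) $W$ contains $\mathfrak k\oplus\mathfrak k$ as a submodule, and
* (b) the set of points of $X(K,W)$ with non-trivial isotropy group is empty or has complex codimension at least two.

By (1.2), slices of admissible pairs are admissible. Theorem 1.4 rests on the next two results, which are proved in Sections 2 and 3 respectively.

**Proposition 1.5.** *For every $A$ there are an admissible pair $(E_A,\overline W)$ and a homeomorphism $X(Z_A,W_A)\cong X(E_A,\overline W)$ preserving the origin. If $B$ is adjacent to $A$, the isotropy group in $E_A$ of the point corresponding to $[B]$ is isomorphic to $E_B$.*

**Theorem 1.6.** *Let $(K,W)$ and $(K',W')$ be admissible. If the germs at the origin of $X(K,W)$ and $X(K',W')$ are homeomorphic, then $K$ and $K'$ are isomorphic Lie groups.*

*Proof of Theorem 1.4.* Statement (1) is immediate from (1.5) and (1.6).

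In $X(E_A,\overline W)$, the isotropy groups near a point are conjugate to subgroups of the isotropy group of that point. They are isomorphic to it only if they are conjugate to it. So by (1.5) the essential strata are, near $[A]$, the orbit type strata of $X(E_A,\overline W)$, and they form a stratification. The stratum through the origin is the space of $E_A$-fixed vectors, which acts on $X(E_A,\overline W)$ by translations. Hence the local homeomorphism type is constant along each essential stratum. Conversely, by (1), a connected set along which it is constant lies in one essential stratum. This proves (2).

If $[A]$ lies on a stratum of real codimension two, then $I_A=Z_A$. The essential stratum through $[A]$ is then open, so the two stratifications differ.

Suppose there is no such stratum. The proof of (2.1) below shows that the isotropy groups with $c=0$ then equal the kernel of the action on $W_A$. So $I_A$ is this kernel, and $E_B=Z_B/I_A$ for $B$ adjacent to $A$. Thus $E_B\cong E_A$ if and only if $Z_B=Z_A$, and the stratifications agree. The assertion about $\ell\ge3$ is (2.1)(1). ∎

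*Proof of the Addendum.* Work in the local model at a point $x$, and write $V=V^K\oplus V'$. Embed $X$ in $V^K\times\mathbb R^n$ by means of homogeneous generators $f_1=|v'|^2,f_2,\dots,f_n$ of the real invariants of $V'$. Their degrees are at least two, so $|f_j|\le Cf_1$ near $0$. The orbit type stratum through $x=0$ is $S=V^K\times\{0\}$.

On a $C^1$ curve in $X$, the function $f_1$ has a minimum at each point of $S$. Hence all the $f_j$ have derivative zero there. So at a point of $S$, the tangent space of any $C^1$ submanifold contained in $X$ lies in $V^K$.

Let $R$ be the piece of the given partition through $x$. Suppose that points $y_j\in R\setminus S$ converge to $x$, and let $z_j\in S$ be their orthogonal projections. After passing to a subsequence, the $z_j$ lie in one piece $R'$. We may also assume that the spaces $T_{z_j}R'$ converge to a subspace of $V^K$, and that the secants $y_jz_j$ converge to a line, necessarily orthogonal to $V^K$. This contradicts condition (b), which holds automatically if $R'=R$.

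Thus every orbit type stratum meets $R$ in an open subset of $R$. Since $R$ is connected, it lies in one of them. ∎

Combining (1.5) with Lemma 3.2 below, we also obtain the following.

**Corollary 1.7.** *The following are equivalent: $N(\xi)$ is a topological manifold near $[A]$; it is an integral homology manifold near $[A]$; the group $E_A$ is trivial.* ∎

## 2. The essential stabilizer

In this section $K=Z_A$, $W=W_A$ and $I=I_A$. The group $K$ is the centralizer in $G$ of the holonomy group $\Phi$ of $A$, and $\mathfrak k=\mathfrak g^\Phi$. Since $P$ is connected, $G=G^0\Phi$. Hence the kernel of the action of $K$ on $\mathfrak g$ is $Z$.

Let $T$ be a maximal torus of $K$ and $N$ its normalizer in $K$. For a root $\alpha$, let $S_\alpha$ be the corresponding three-dimensional simple subgroup and $s_\alpha$ the corresponding reflection. A *reflection* is an orthogonal map whose fixed space is a hyperplane.

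**Proposition 2.1.** *(1) If $\ell\ge3$, no stratum has $c=1$, and $I=Z$.*

*(2) If $\ell=2$, then $I$ is generated by $Z$, by the elements of $K$ which act on $\mathfrak g$ as reflections, and by the groups $\exp(\mathfrak k\cap\mathfrak a)$, where $\mathfrak a$ runs through the $G$-invariant ideals of $\mathfrak g$ isomorphic to $\mathfrak{su}(2)$.*

*(3) If $\ell=1$, then $I$ is generated by $K^0$ and by the elements of $N$ which act on $\mathfrak t$ trivially or as reflections.*

*Proof.* Let $\ell\ge2$. Let $H$ be an isotropy group, with slice $\mathfrak h\oplus\mathfrak g^{\ell-1}$, and let $W'$ and $c$ be as in Section 1. We have $c=0$ if and only if $W'=0$, that is, $H=Z$.

Suppose that $c=1$. Every invariant on $W'$ is then algebraic over $\mathbb R[\,|w|^2]$, so $H$ has finitely many orbits on the unit sphere of $W'$. As $W'$ has no fixed vectors, $H$ is transitive on this sphere, and $W'$ is irreducible. Since $H$ acts non-trivially on $\mathfrak g$, it follows that $\ell=2$, that $H$ acts trivially on $\mathfrak h$, and that $W'=(\mathfrak g^H)^\perp\subseteq\mathfrak g$. This proves (1).

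If $\dim W'=1$, then $H$ is generated by $Z$ and an element acting on $\mathfrak g$ as a reflection. Otherwise the central torus $H^0$ is transitive on the sphere. Then $W'$ is a plane, $H$ acts on it through $\mathrm{SO}(2)$, and $W'=[u,\mathfrak g]$ for some $u\in\mathfrak h$. We have $[\mathfrak g^H,W']\subseteq W'$ and $[W',W']\subseteq\mathfrak g^H$. So $\mathfrak a=W'+[W',W']$ is a non-zero ideal of dimension at most three contained in $[\mathfrak g,\mathfrak g]$, whence $\mathfrak a\cong\mathfrak{su}(2)$. It is preserved by $\Phi$, hence by $G$. The component $u_{\mathfrak a}$ of $u$ lies in $\mathfrak k\cap\mathfrak a$, and $H=Z\exp(\mathbb Ru_{\mathfrak a})$. Thus $I$ is contained in the group described in (2).

Conversely, let $\ell=2$. Let $C\subseteq K$ be generated by an element acting on $\mathfrak g$ as a reflection, or let $C=\exp(\mathbb Ru)$ with $0\ne u\in\mathfrak k\cap\mathfrak a$. Choose $H$ minimal among the isotropy groups containing $C$. The stabilizer in $H$ of any vector of the slice $\mathfrak h\oplus\mathfrak g$ is again an isotropy group. So minimality gives $\mathfrak g^H=\mathfrak g^C$. An automorphism of $\mathfrak a$ fixing $u$ is a rotation about $u$, so in both cases $\mathrm{Ad}\,H=\mathrm{Ad}\,C$. Then $H=ZC$ is abelian and has $c=1$. Hence $C\subseteq I$, and (2) follows.

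Let $\ell=1$. Then $M=\{a+ib:a,b\in\mathfrak k,\ [a,b]=0\}$, so every point of $M$ is conjugate to some $v\in\mathfrak t_{\mathbb C}$. Let $\mathcal W$ be the image of $N$ in $\mathrm O(\mathfrak t)$. The group $H=K_v$ is generated by the preimage of $\mathcal W_v$ in $N$ and by the $S_\alpha$ with $s_\alpha\in\mathcal W_v$. By Chevalley's restriction theorem, $c$ is the codimension in $\mathfrak t$ of the fixed space of $\mathcal W_v$.

So $c=0$ when $\mathcal W_v$ is trivial, and $c=1$ when $\mathcal W_v$ is generated by one reflection. Every reflection of $\mathcal W$ occurs in this way, at a generic point of its hyperplane. This proves (3). If $c=1$ does not occur, there are no roots, and the isotropy group with $c=0$ is the kernel of the action on $\mathfrak k=\mathfrak t$. ∎

**Lemma 2.2.** *The algebra $\mathbb R[W]^I$ is a polynomial algebra. If $B$ is adjacent to $A$, then $I_B=Z_B\cap I$.*

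*Proof.* The inclusion $I_B\subseteq Z_B\cap I$ follows from the definition, and for $\ell\ge3$ there is nothing else to prove. We use two classical facts about a finite real reflection group: its invariants form a polynomial algebra, and the pointwise stabilizer of any set of vectors is generated by reflections. Write $Z_B=K_v$.

Let $\ell=1$, and let $\Gamma\subseteq\mathcal W$ be the subgroup generated by all reflections. By (2.1), $I$ contains $K^0$, and $I\cap N$ is the preimage of $\Gamma$. Hence $\mathbb R[\mathfrak k]^I=\mathbb R[\mathfrak t]^\Gamma$ is polynomial. We may take $v\in\mathfrak t_{\mathbb C}$. Then $K_v\cap I$ is generated by $K_v^0$ and the preimage of the reflection group $\Gamma_v$. It lies in $I_B$, by (2.1) applied to $B$.

Let $\ell=2$, and let $\mathfrak c$ be the centre of $\mathfrak g$. If $s\in K$ acts on $\mathfrak g$ as a reflection, its $(-1)$-eigenspace is a one-dimensional ideal, and so lies in $\mathfrak c$. Hence $s$ acts trivially on $[\mathfrak g,\mathfrak g]$ and on $\mathfrak k=\mathfrak c^G\oplus[\mathfrak g,\mathfrak g]^\Phi$. These reflections generate a finite group $\Gamma\subseteq\mathrm O(\mathfrak c)$.

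Let $\mathfrak a_1,\dots,\mathfrak a_m$ be the $G$-invariant ideals isomorphic to $\mathfrak{su}(2)$. Put $\mathfrak k_j=\mathfrak k\cap\mathfrak a_j$ and $R_j=\mathrm{Ad}\exp\mathfrak k_j$. Then
$$I/Z=\Gamma\times R_1\times\dots\times R_m .$$
The factors act separately on the summands $\mathfrak c$ and $\mathfrak k_j\oplus\mathfrak a_j$ of $W=\mathfrak k\oplus\mathfrak g$, and trivially on the remainder. Apart from trivial summands, a non-trivial $R_j$ is $\mathrm{SO}(2)$ acting on $\mathbb R^2$ or $\mathrm{SO}(3)$ acting on $\mathbb R^3\oplus\mathbb R^3$. The invariants are freely generated by one or three inner products. Thus $\mathbb R[W]^I$ is polynomial.

Finally, $(K_v\cap I)/Z=\Gamma_v\times\prod_j(R_j)_v$. The group $\Gamma_v$ is generated by reflections. The group $(R_j)_v$ is the pointwise stabilizer in $R_j$ of a set of vectors of $\mathbb R^3$, so it is connected. By (2.1) applied to $B$, we get $K_v\cap I\subseteq I_B$. ∎

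*Proof of Proposition 1.5.* Let $\mathfrak m$ be the ideal of elements of positive degree in $\mathbb R[W]^I$. Choose a graded $K$-invariant complement of $\mathfrak m^2$ in $\mathfrak m$, and let $\overline W$ be its dual. This is an $E_A$-module. By (2.2), $V/\!/I_{\mathbb C}=\overline W\otimes\mathbb C$, so $X(K,W)$ and $X(E_A,\overline W)$ are the same variety.

Let $v\in M$, with stabilizer $H$, and let $\bar v$ be its image in $\overline W\otimes\mathbb C$. By (1.1) the orbits $K_{\mathbb C}v$ and $I_{\mathbb C}v$ are closed. Hence the orbit of $\bar v$ is closed. Each fibre of $V\to V/\!/I_{\mathbb C}$ contains only one closed $I_{\mathbb C}$-orbit, so $g\in K_{\mathbb C}$ fixes $\bar v$ if and only if $gv\in I_{\mathbb C}v$. The isotropy group in $E_A$ of the point $p(v)$ is therefore isomorphic to $H/(H\cap I)$. By (2.2) this is $E_B$ when $v$ corresponds to $B$. It is trivial on all strata with $c\le1$, which gives condition (b).

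For $\ell=1$ the group $E_A$ is finite, and (a) is vacuous. For $\ell\ge2$ the module $W$ contains $\mathfrak k\oplus\mathfrak k$. The group $I$ acts trivially on the orthogonal complement of its Lie algebra in $\mathfrak k$, and this complement is isomorphic to the Lie algebra of $E_A$. So $W^I$, which is the part of $\overline W$ of degree one, contains two copies of that Lie algebra. ∎

## 3. The reconstruction of the group

We now prove Theorem 1.6. Let $(K,W)$ be admissible, and let $T$, $N$ and $S_\alpha$ have the same meaning for $K$ as in Section 2. Let $X^\circ\subseteq X$ be the set of points with trivial isotropy group. It is a manifold and is Zariski open.

For $Y\subseteq X$, put $Y^\circ=Y\cap X^\circ$, let $M_Y\subseteq M$ be the preimage of $Y$, and put
$$\mathcal B(Y)=EK\times_KM_Y .$$
For $\Omega$ open, $K$ acts freely on $M_{\Omega^\circ}$, so $\mathcal B(\Omega^\circ)\simeq\Omega^\circ$. As usual, a map is *3-connected* if it is bijective on $\pi_0,\pi_1,\pi_2$ and surjective on $\pi_3$.

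**Lemma 3.1.** *For every open $\Omega\subseteq X$, the map $\Omega^\circ\simeq\mathcal B(\Omega^\circ)\to\mathcal B(\Omega)$ is 3-connected. In particular $X^\circ\to BK$ is 3-connected.*

*Proof.* We first show that $\Delta=p^{-1}(X\setminus X^\circ)$ has complex codimension at least two in $V$; compare Schwarz [18, §7]. The set $\Delta$ is stable under $K$ and under complex conjugation. If it has components of codimension one, their union has a reduced equation $f$ with real coefficients. Then $K$ multiplies $f$ by signs, so $f^2$ is a non-constant invariant. Its zero set in $X$ is a hypersurface disjoint from $X^\circ$, contrary to (b).

By general position, the inclusion $p^{-1}(\Omega^\circ)\subseteq p^{-1}(\Omega)$ is 3-connected. By (1.1) it is equivariantly homotopy equivalent to the inclusion $M_{\Omega^\circ}\subseteq M_\Omega$. For the last assertion, note that $M$ is contractible. ∎

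**Lemma 3.2.** *The space $X$ is an integral homology manifold near $x$ if and only if $x\in X^\circ$.*

This is close to results in [5]. For finite $K$ it can also be deduced from Lange [12].

*Proof.* Suppose that $X$ is a homology manifold near $x\notin X^\circ$. A minimal non-trivial isotropy group of the slice at $x$ occurs at points arbitrarily close to $x$. Passing to the slice at such a point, we may assume that $K\ne1$, that every isotropy group is $1$ or $K$, and that $X$ is a homology manifold near the origin.

Then $X$ is the product of $V^K$ with the open cone on a closed manifold $\Lambda\simeq X^\circ$ of dimension $2c-1$, where $c\ge2$. The local homology at the origin shows that $\Lambda$ is an integral homology sphere.

Suppose that $\dim K>0$. A non-zero vector $u\in\mathfrak k\subseteq W\subseteq M$ is fixed by $\exp(\mathbb Ru)$, hence by $K$. So $K$ acts trivially on $\mathfrak k$, and $H^2(BK;\mathbb R)=\mathfrak k^*\neq0$. By (3.1) this contradicts $H^2(\Lambda;\mathbb R)=0$.

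Suppose that $K$ is finite, and write $W=W^K\oplus W'$. Then $\dim W'=c$ and $\Lambda=S^{2c-1}/K$. Since $H_1(\Lambda)=0$, the group $K$ is perfect and preserves the orientation of $W'$. Since $c\le 2c-2$, we have $H^c(BK;\mathbb Z)=H^c(\Lambda;\mathbb Z)=0$. So the Euler class of $W'$ vanishes. Let $C\subseteq K$ have prime order. It acts freely on the unit sphere $S(W')$, and the Gysin sequence embeds $H^*(BC;\mathbb Z)$ in $H^*(S(W')/C;\mathbb Z)$. This is impossible, because the former is non-zero in infinitely many degrees. ∎

Let $\mathcal T$ be the category of compact Lie groups with abelian identity component, whose morphisms are conjugacy classes of continuous homomorphisms. We use the following theorem of Rezk [17, (1.2), (1.3)]:

> For a compact Lie group $H$ and $L\in\mathcal T$, the set $[BH,BL]$ of free homotopy classes is in natural bijection with the set of conjugacy classes of homomorphisms $H\to L$.

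Hence the functor $L\mapsto[BH,BL]$ on $\mathcal T$ is represented by
$$H^\flat=H/[H^0,H^0].$$
Moreover $\pi_i(BL)=0$ for $i\ge3$, so 3-connected maps induce bijections on $[-,BL]$.

For $Y\subseteq X$ define a functor $F_Y$ on $\mathcal T$ by
$$F_Y(L)=\varinjlim_{\Omega\supseteq Y}\,[\Omega^\circ,BL],$$
where $\Omega$ runs through the open neighbourhoods of $Y$. By (3.2), *this functor depends only on the topological pair $(X,Y)$*. By (3.1) it equals $\varinjlim[\mathcal B(\Omega),BL]$. So there is a restriction map $F_Y(L)\to[\mathcal B(Y),BL]$, natural in $Y$ and $L$.

**Lemma 3.3.** *If $M_Y$ is a smooth submanifold of $V$, this restriction map is bijective.*

*Proof.* Let $r$ be the equivariant retraction of an invariant tubular neighbourhood of $M_Y$ in $V$. It restricts to a retraction $M_{\Omega_0}\to M_Y$ for some open $\Omega_0\supseteq Y$. This gives surjectivity.

The formula $\rho((1-t)v+t\,r(v))$ defines an equivariant homotopy $M_{\Omega_0}\times[0,1]\to M$ from the inclusion to $r$, stationary on $M_Y$. Given an open $\Omega\supseteq Y$, it carries $M_{\Omega_1}\times[0,1]$ into $M_\Omega$ for some smaller neighbourhood $\Omega_1$ of $Y$. Hence two classes on $\mathcal B(\Omega)$ which agree on $\mathcal B(Y)$ agree on $\mathcal B(\Omega_1)$. ∎

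Let $Y_T\subseteq X$ be the set of points whose isotropy group has a maximal torus of $K$ as its identity component. For $x$ in the closure of $Y_T$ put
$$F_{T,x}=\varinjlim_{U\ni x}F_{Y_T\cap U},$$
with $U$ open. There are restriction maps $F_{Y_T}\to F_{T,x}\leftarrow F_{\{x\}}$.

**Lemma 3.4.** *(1) If $x\in X$ has isotropy group $H$, then $F_{\{x\}}$ is represented by $H^\flat$.*

*(2) The set $Y_T$ is non-empty, its closure is $p(V^T)$, and $F_{Y_T}$ is represented by $N$.*

*(3) Let $v\in V^T$, $x=p(v)$ and $H=K_v$. Then $F_{T,x}$ is represented by $N\cap H$, and the restriction maps are induced by the natural homomorphisms $N\leftarrow N\cap H\to H^\flat$.*

*Proof.* Statement (1) follows from (3.3), since $M_{\{x\}}=K/H$.

For $v\in V^T$ the form $\mu(v)$ is $T$-invariant and vanishes on $\mathfrak t$, so it is zero. Thus $V^T\subseteq M$. By conjugacy of maximal tori in $K_v$, we have $Kv\cap V^T=Nv$, which is a finite set. Hence $V^T/N\to X$ is a closed embedding. Put
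$$D=\{v\in V^T:\mathfrak k_v=\mathfrak t\}=V^T\setminus\bigcup_\alpha V^{TS_\alpha}.$$
By (a), $V^T$ contains $\mathfrak t_{\mathbb C}\oplus\mathfrak t_{\mathbb C}$, and $V^{TS_\alpha}$ meets this subspace in $\ker\alpha\oplus\ker\alpha$. So each of the removed subspaces has complex codimension at least two. Consequently $D$ is dense in $V^T$ and 2-connected. Its intersection $D_\varepsilon$ with the open ball in $V^T$ of radius $\varepsilon$ about any point $v$ is 2-connected as well.

We have $Y_T=D/N$ and $M_{Y_T}=K\cdot D\cong K\times_ND$. By the differentiable slice theorem, $M_{Y_T}$ is a submanifold of $V$. The map $\mathcal B(Y_T)=EK\times_ND\to BN$ has fibre $D$, so it is 3-connected. Now (2) follows from (3.3).

For (3), the images $Y_\varepsilon$ of the sets $D_\varepsilon$ are cofinal among the sets $Y_T\cap U$. For small $\varepsilon$ we have $M_{Y_\varepsilon}=K\times_{N\cap H}D_\varepsilon$. As before, $F_{Y_\varepsilon}$ is represented by $N\cap H$, compatibly with shrinking $\varepsilon$ and with the inclusion of $N\cap H$ in $N$.

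A class in $F_{\{x\}}(L)$ is pulled back from $BH$ along the equivariant retraction $r$ onto $Kv=K/H$. This retraction maps $D_\varepsilon$ into the finite set $(Kv)^T$, hence to $v$ when $\varepsilon$ is small. So the restriction of the class is given by restricting the homomorphism $H\to L$ to $N\cap H$. ∎

For a root $\alpha$ put $N_\alpha=N\cap S_\alpha$. The next lemma, a variant of the results in [4, 6], holds for arbitrary compact Lie groups.

**Lemma 3.5.** *Suppose that an isomorphism $\psi\colon N\to N'$ carries the family of subgroups $N_\alpha$ onto the family of subgroups $N'_{\alpha'}$. Then $K\cong K'$.*

*Proof.* Choose $n_\alpha\in N_\alpha\setminus T$. It acts on $T$ by $s_\alpha$. The coroot $\alpha^\vee\colon S^1\to N_\alpha^0$ is an isomorphism if $S_\alpha\cong\mathrm{SU}(2)$, in which case $n_\alpha$ has order four. It is a double covering if $S_\alpha\cong\mathrm{SO}(3)$, in which case $n_\alpha$ has order two. Thus $N_\alpha\subseteq N$ determines $s_\alpha$ and $\pm\alpha^\vee$, and hence $\pm\alpha$. So $\psi|T$ is an isomorphism of root data, and it extends to an isomorphism $\varphi\colon K^0\to K'^0$.

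For each simple root $\alpha$ we have $\varphi^{-1}\psi(n_\alpha)=\alpha^\vee(z_\alpha)n_\alpha$ for some $z_\alpha\in S^1$. On the other hand,
$$t\,n_\alpha t^{-1}=\alpha^\vee(\alpha(t))\,n_\alpha\qquad(t\in T).\tag{$*$}$$
Choose $t$ with $\alpha(t)=z_\alpha$ for all simple $\alpha$, and replace $\varphi$ by $\varphi\circ\mathrm{Int}(t)$. Then $\varphi=\psi$ on $N\cap K^0$.

Assume first that all coroots are injective. An automorphism of $K^0$ which is trivial on $N\cap K^0$ has the form $\mathrm{Int}(t)$ with $t\in T$, and by $(*)$ it is trivial. For $n\in N$, the isomorphisms $\varphi\circ\mathrm{Int}(n)$ and $\mathrm{Int}(\psi(n))\circ\varphi$ agree on $N\cap K^0$, so they are equal. Therefore $kn\mapsto\varphi(k)\psi(n)$ is a well defined isomorphism from $K=K^0N$ onto $K'$.

In general, a non-injective coroot $\alpha^\vee$ is twice a cocharacter, so it pairs evenly with every root. The simple factor containing $S_\alpha$ is then of type $B_n$ with $n\ge1$, and it is not simply connected. So it is $\mathrm{SO}(2n+1)$.

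Let $Q$ be the product of all simple factors having a non-injective coroot, and let $Q'=\varphi(Q)$. The group $Q$ has trivial centre, is normal in $K$, and is a direct factor of $K^0$. All coroots of $K/Q$ are injective. By the case already treated, $\varphi$ and $\psi$ induce an isomorphism $K/Q\cong K'/Q'$.

This isomorphism is compatible with the homomorphisms to $\mathrm{Out}(Q)\cong\mathrm{Out}(Q')$. Indeed, for $n\in N$ the automorphisms $\mathrm{Int}(n)$ and $\varphi^{-1}\mathrm{Int}(\psi(n))\varphi$ of $Q$ agree on the maximal torus $T\cap Q$, so they differ by an inner automorphism. Since $Q$ has trivial centre,
$$K\cong\mathrm{Aut}(Q)\times_{\mathrm{Out}(Q)}K/Q ,$$
and likewise for $K'$. Hence $K\cong K'$. ∎

*Proof of Theorem 1.6.* By Kwun [11], any two open cone neighbourhoods of a point in a locally compact Hausdorff space are homeomorphic. So there is a global homeomorphism $h$ from $X$ onto $X'=X(K',W')$. By (3.2), $h(X^\circ)=X'^\circ$. Thus $h$ induces isomorphisms $F_Y\cong F_{h(Y)}$ compatible with restriction.

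An isomorphism in $\mathcal T$ is represented by an isomorphism of Lie groups. So by (3.4)(1) and Yoneda's lemma, the isotropy groups $H$ at $x$ and $H'$ at $h(x)$ satisfy $H^\flat\cong H'^\flat$. The dimension of $H^\flat$ is that of the centre of $H^0$. It is at most the rank of $K$, with equality exactly when $H^0$ is a maximal torus. Hence $Y_T$ is the set where $\dim H^\flat$ is largest, and $h(Y_T)=Y_{T'}$. By (3.4)(2), $h$ induces an isomorphism $\psi\colon N\to N'$, unique up to conjugation.

Let $\alpha$ be a root. Choose $v\in\mathfrak t\subseteq W$ on which $\pm\alpha$ and no other roots vanish, and put $H=K_v$. Then $[H^0,H^0]=S_\alpha$. The point $h(p(v))$ lies in the closure of $Y_{T'}$, so it is the image of a $T'$-fixed vector, with stabilizer $H'$ say. By (3.4)(3) and Yoneda's lemma there is a diagram
$$
\begin{array}{ccccc}
N&\longleftarrow&N\cap H&\longrightarrow&H^\flat\\
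\downarrow{\scriptstyle\psi}&&\downarrow&&\downarrow\\
N'&\longleftarrow&N'\cap H'&\longrightarrow&H'^\flat
\end{array}
$$
which commutes up to conjugation and whose vertical arrows are isomorphisms.

The kernel of the upper right arrow is $N_\alpha$. Hence $\psi(N_\alpha)$ is conjugate in $N'$ to $N'\cap[H'^0,H'^0]$. The latter group therefore has dimension one. So the semisimple group $[H'^0,H'^0]$ has rank one, and since $T'\subseteq H'$ it is some $S'_{\alpha'}$.

The family of the $N'_{\alpha'}$ is stable under conjugation in $N'$, so $\psi$ maps every $N_\alpha$ to a member of it. The same argument applies to $h^{-1}$, which induces $\psi^{-1}$. By (3.5), $K\cong K'$. ∎

**Remark 3.6.** Theorem 1.6 does not extend to arbitrary unitary modules satisfying (b). The quotients of $(\mathbb C^2)^5$ by $\mathrm{SU}(2)$ and of $(\mathbb C^3)^5$ by $\mathrm{SU}(3)$ are both the affine cone on the Grassmannian of planes in $\mathbb C^5$.

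## 4. Examples

**4.1. Genus 1; $G=\mathrm{SU}(n)$.** The stabilizers are the groups $\mathrm S(\mathrm U(n_1)\times\dots\times\mathrm U(n_k))$. They are connected, so every $E_A$ is trivial by (2.1)(3). There is one essential stratum, in accordance with the familiar identification of $N(\xi)$ with $\mathbb{CP}^{n-1}$.

**4.2. Genus 2; $G$ connected.** No element of $G$ acts on $\mathfrak g$ as a reflection. Each ideal $\mathfrak a\cong\mathfrak{su}(2)$ gives an associated $\mathrm{SO}(3)$-bundle $\xi_{\mathfrak a}$. *The orbit type stratification is the coarsest topological stratification if and only if none of the bundles $\xi_{\mathfrak a}$ is trivial.*

Indeed, if the Lie algebra of some $Z_A$ meets $\mathfrak a$ non-trivially, then $\xi_{\mathfrak a}$ reduces to a flat $\mathrm{SO}(2)$-bundle and is trivial. Conversely, a central Yang–Mills connection on $\xi$ amounts to a flat connection on $\xi_{\mathfrak a}$ together with a central Yang–Mills connection on $P/\exp\mathfrak a$. If $\xi_{\mathfrak a}$ is trivial, we may take the former to be trivial, and then $I_A\ne Z$. The claim now follows from (2.1)(2) and (1.4)(3).

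For $G=\mathrm{SU}(2)$ every $E_A$ is trivial, in accordance with [14]. For $G=\mathrm{SO}(3)$ we get $E_A=\pi_0(Z_A)$, which is $1$, $\mathbb Z/2$ or $(\mathbb Z/2)^2$.

**4.3. Genus $\ge2$; $G=\mathrm O(2)$.** The holonomy contains an element $s$ of determinant $-1$. So $Z_A$ is either $Z=\{\pm1\}$ or $\{\pm1,\pm s\}$, and $s$ acts on $\mathfrak g=\mathbb R$ by $-1$. For $\ell=2$ every $E_A$ is trivial, and $N(\xi)$ is a closed topological surface. For $\ell\ge3$ the points of the second kind are topological singularities, with local model $\mathbb C^{\ell-1}/\{\pm1\}$.

**4.4. Genus $\ge2$; $G=\mathrm U(n)$, $(\ell,n)\ne(2,2)$.** Let $[A]$ correspond to a polystable bundle whose distinct stable summands have multiplicities $m_1,\dots,m_k$. Then
$$E_A=\big(\mathrm U(m_1)\times\dots\times\mathrm U(m_k)\big)/\mathrm U(1).$$
Hence the local homeomorphism type of the moduli space determines the number $k$ and the unordered list of the $m_j$.

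**4.5. Genus $\ge3$; $G$ connected and semisimple, $\xi$ trivial.** The essential stabilizer of largest dimension is $G/Z$, attained at the trivial connection. For $G\neq1$, the homeomorphism type of $N(\xi)$ therefore determines $G/Z$, and it then determines $\ell$ through $\dim N(\xi)=(2\ell-2)\dim G$. For $n\ge3$, the moduli spaces for $\mathrm{Spin}(2n+1)$ and $\mathrm{Sp}(n)$ over $\Sigma$ have the same dimension, but they are not even locally homeomorphic at the trivial connection.
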